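\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[mathscr]{eucal}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\D{\mathscr{D}}
\newcommand\E{\mathscr{E}}
\newcommand\F{\mathscr{F}}
\newcommand\G{\mathscr{G}}
\newcommand\Hc{\mathscr{H}_\infty}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\sign}{sign}

\title[Hardy constants of nonconcave means]
{The Hardy property and the best Hardy constants \\ of nonconcave means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\'ales and Pasteczka showed that the best constant in the inequality
\[
  \sum_{n=1}^\infty M(x_1,\dots,x_n)\le C\sum_{n=1}^\infty x_n
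\]
can be read off from harmonic sequences if the mean $M$ is increasing, symmetric, repetition invariant and Jensen
concave. We prove their formula without concavity, under a scaling condition and either of two quasiconcavity
conditions. For arbitrary quasideviation means, where that formula may fail, we characterize the Hardy property and
the best constant by a duality theorem, which becomes explicit for continuous homogeneous means. In particular, we
find the Hardy constants of the Gini means with two negative parameters, which solves a problem of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

The classical inequalities of Hardy, Carleman and Knopp (see \cite{HarLitPol34}, \cite{KufMalPer07}) say that, for
$p<1$ and for every sequence $(x_n)$ in $\R_+:=(0,\infty)$,
\[
  \sum_{n=1}^\infty\Big(\frac{x_1^p+\dots+x_n^p}{n}\Big)^{1/p}\le(1-p)^{-1/p}\sum_{n=1}^\infty x_n .
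\]
For $p=0$ one reads the geometric mean on the left and the constant $e$ on the right. All these constants are optimal.

One may put any \emph{mean} in place of the power mean, that is, any function
$M\colon\bigcup_{n=1}^\infty\R_+^n\to\R_+$ with $\min x\le M(x)\le\max x$. The least $C\in[1,\infty]$ for which
\[
  \sum_{n=1}^\infty M(x_1,\dots,x_n)\le C\sum_{n=1}^\infty x_n
\]
holds for all summable positive sequences is the \emph{Hardy constant} $\Hc(M)$. If it is finite, $M$ is a
\emph{Hardy mean}. The basic general result on this constant is due to P\'ales and Pasteczka
\cite[Theorem 3.4]{PalPas16}.

\begin{thm}\label{thm:PP}
If a mean $M$ is increasing, symmetric, repetition invariant and Jensen concave, then
\begin{equation}\label{PP}
  \Hc(M)=\sup_{y>0}\,\liminf_{n\to\infty}\frac ny\,M\Big(\frac y1,\frac y2,\dots,\frac yn\Big).
\end{equation}
\end{thm}

Its proof goes through Kedlaya's mixed-mean inequality \cite{Ked94}. Later work extended the theorem to weighted means
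\cite{PalPas19b}, related it to homogenization \cite{PalPas19a,PalPas20}, and gave upper bounds under a weaker form of
repetition invariance \cite{Pas21}. These extensions keep the concavity assumption, and the introductions of
\cite{PalPas23} and \cite{PalPas24} name it as the hypothesis which had resisted removal.

The same obstacle appears in the standard families of means. Mulholland \cite{Mul32} described the quasi-arithmetic
Hardy means, without the best constant. For deviation means, P\'ales and Persson \cite{PalPer04} gave a necessary
condition and a different sufficient condition. For the homogeneous quasideviation mean $\E_f$, whose value at
$(x_1,\dots,x_n)$ is the root $y$ of $f(x_1/y)+\dots+f(x_n/y)=0$, the following is known (\cite[Theorem 3.4]{PalPas18},
\cite[Theorem 5.4]{PalPas20}).

\begin{thm}\label{thm:PPf}
Let $f\colon\R_+\to\R$ be concave with $\sign f(t)=\sign(t-1)$. Then $\E_f$ is a Hardy mean exactly when
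$\int_0^1f(1/t)\,dt<\infty$, and then $\Hc(\E_f)$ is the positive root $c$ of $\int_0^cf(1/t)\,dt=0$.
\end{thm}

For a class of nonconcave $f$, upper estimates were obtained in \cite{PalPas24} by passing to the concave envelope of
$f$. The test case is the family of \emph{Gini means}
\[
  \G_{p,q}(x_1,\dots,x_n):=\Big(\frac{x_1^p+\dots+x_n^p}{x_1^q+\dots+x_n^q}\Big)^{\frac1{p-q}},
\]
extended to $p=q$ by continuity. By \cite{PalPer04} and \cite{Pas15}, $\G_{p,q}$ is a Hardy mean exactly when
$\min(p,q)\le0$ and $\max(p,q)<1$. Theorem~\ref{thm:PP} gives its Hardy constant if also $\max(p,q)\ge0$. For $p,q<0$
the mean is neither concave nor increasing, and the value of the constant is stated as an open problem in
\cite{PalPas23}. For instance, the estimates of that paper place $\Hc(\G_{-1,-2})$ between $1.5$ and about $1.552$.

This paper has three aims:
\begin{itemize}
\item[---] To prove \eqref{PP} without concavity. Theorem~\ref{thm:main} contains Theorem~\ref{thm:PP} and covers, among
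others, all homogeneous, increasing, symmetric and repetition invariant means with $M(x,x')\ge\min(M(x),M(x'))$.
\item[---] To characterize the Hardy property and the Hardy constant of \emph{every} quasideviation mean on $\R_+$, with
no assumption of concavity, monotonicity or homogeneity (Theorem~\ref{thm:dual}). For the means $\E_f$ the answer is
explicit (Theorem~\ref{thm:hom} and Corollary~\ref{cor:hom}).
\item[---] To compute the remaining Hardy constants of Gini means (Corollary~\ref{cor:gini}). In particular,
$\Hc(\G_{-1,-2})=3/2$.
\end{itemize}

\section{Means and their basic properties}

A mean is \emph{symmetric}, \emph{increasing} (in the weak sense), \emph{homogeneous} or \emph{Jensen concave} if its
restriction to each $\R_+^n$ has that property. It is \emph{repetition invariant} if its value does not change when all
entries of the argument are repeated equally often. We write $(x,x')$ for the concatenation of two vectors, $x^*$ for
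the nonincreasing rearrangement of $x$, and $\|x\|$ for the sum of its entries. We also put
\[
  h_n:=\Big(\frac n1,\frac n2,\dots,\frac nn\Big)\qquad(n\in\N).
\]

Two conditions will take the place of concavity. We call $M$ \emph{order quasiconcave} if
\[
  M\Big(\frac{x+x'}2\Big)\ge\min\big(M(x),M(x')\big)
\]
for all \emph{nonincreasing} vectors $x,x'$ of the same length. We call $M$ \emph{lower internal} if
\[
  M(x,x')\ge\min\big(M(x),M(x')\big)
\]
for all vectors $x,x'$ of arbitrary lengths. The first condition is clearly implied by Jensen concavity. The second is a
one-sided, non-strict form of the internality of quasideviation means studied by P\'ales \cite{Pal82}.

We use two facts about arbitrary means \cite[Proposition 3.1 and Theorem 3.3]{PalPas16}.

\begin{lem}\label{lem:known}
For every mean $M$, the number $\Hc(M)$ is the least $C\in[1,\infty]$ such that
\[
  \sum_{n=1}^NM(x_1,\dots,x_n)\le C\|x\|\qquad(N\in\N,\ x\in\R_+^N).
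\]
Moreover, $\Hc(M)$ is not smaller than the right hand side of \eqref{PP}.
\end{lem}

\subsection{Homogenization}
Following \cite{PalPas19a}, the \emph{lower homogenization} of a mean $M$ is
\[
  M_\#(x):=\liminf_{t\to0^+}\frac{M(tx)}t .
\]
It is a homogeneous mean. If $M$ is symmetric, increasing or repetition invariant, then so is $M_\#$. The same holds for
order quasiconcavity and lower internality, because the lower limit of the minimum of two functions is the minimum of
their lower limits.

Our scaling condition is the inequality $M\le M_\#$. It holds whenever $M(tx)\ge tM(x)$ for $0<t<1$, in particular for
homogeneous means. It also holds for all Jensen concave means \cite[Theorem 2.1]{PalPas19a}.

\begin{lem}\label{lem:limit}
Let $M$ be an increasing and repetition invariant mean with $M\le M_\#$. Then, for every $y>0$,
\[
  \lim_{n\to\infty}\frac ny\,M\Big(\frac y1,\dots,\frac yn\Big)=\sup_{m\in\N}M_\#(h_m).
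\]
\end{lem}

\begin{proof}
The $n$th term on the left is $\frac nyM(\frac ynh_n)\le M_\#(h_n)$, which bounds the upper limit.

Now fix $m$ and put $t_n:=y/(n+m)$. Repeat each entry of $(y/1,\dots,y/n)$ exactly $m$ times, and each entry of
$t_nh_m$ exactly $n$ times. The $j$th entries of the resulting vectors satisfy
\[
  \frac y{\ceil{j/m}}\ge\frac{ym}{(n+m)\ceil{j/n}},
\]
because $m\ceil{j/m}\le j+m\le(n+m)\ceil{j/n}$. Hence
\[
  \frac ny\,M\Big(\frac y1,\dots,\frac yn\Big)\ge\frac n{n+m}\cdot\frac{M(t_nh_m)}{t_n},
\]
and the lower limit of the right hand side is at least $M_\#(h_m)$.
\end{proof}

\subsection{Quasideviation means}
A function $E\colon\R_+^2\to\R$ is a \emph{quasideviation} \cite{Pal82} if
\begin{enumerate}[\quad(D1)]
\item $\sign E(x,y)=\sign(x-y)$ for all $x,y$;
\item $E(x,\cdot)$ is continuous for each $x$;
\item for $x<z$, the function $E(z,\cdot)/E(x,\cdot)$ is strictly increasing on $(x,z)$.
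\end{enumerate}
By \cite{Pal82}, the equation $E(x_1,y)+\dots+E(x_n,y)=0$ then has exactly one root $y=:\D_E(x_1,\dots,x_n)$. This class
of means includes the quasi-arithmetic, Gini, Bajraktarevi\'c and deviation means. Together with (D1) and (D2), the
uniqueness of the root gives
\begin{equation}\label{sign}
  \sign\sum_{i=1}^nE(x_i,s)=\sign\big(\D_E(x_1,\dots,x_n)-s\big)\qquad(s>0).
\end{equation}
It follows at once that $\D_E$ is symmetric, repetition invariant and lower internal.

Let $\F$ be the set of continuous $f\colon\R_+\to\R$ for which $f(x/y)$ is a quasideviation, and let $\E_f$ be the
corresponding mean. The means $\E_f$ are exactly the continuous homogeneous quasideviation means (see \cite{Pal88},
\cite[Section 2.1]{PalPas24}). Every continuous $f$ such that $f(1)=0$ and $t^rf(t)$ is strictly increasing for some
$r\in\R$ belongs to $\F$ \cite[Lemma 2.1]{PalPas23}.

The next lemma will do the work of Kedlaya's inequality. Its proof is the telescoping argument familiar from Riesz's
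rising sun lemma and the maximal ergodic theorem (cf.\ \cite{Rie32}, \cite{Gar65}).

\begin{lem}\label{lem:level}
Let $E$ be a quasideviation, $x\in\R_+^N$ and $y_n:=\D_E(x_1,\dots,x_n)$. Then
\[
  \sum_{n\le N,\ y_n>s}E(x_n,s)\ge0\qquad(s>0).
\]
\end{lem}

\begin{proof}
Put $S_0:=0$, $S_n:=\sum_{i\le n}E(x_i,s)$ and $S_n^+:=\max(S_n,0)$. If $y_n>s$, then $S_n>0$ by \eqref{sign}, so
$S_n^+-S_{n-1}^+\le S_n-S_{n-1}=E(x_n,s)$. Otherwise $S_n^+=0$, so $S_n^+-S_{n-1}^+\le0$. Adding these inequalities, we
see that the sum in question is at least $S_N^+$.
\end{proof}

\section{Main Results}

We begin with two upper estimates for homogeneous means. Each combines the initial segments of a sequence into one
vector which lies below a multiple of some $h_m$. In the first, the segments are stretched and added. This is a discrete
version of the usual derivation of Hardy's integral inequality from Minkowski's inequality.

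\begin{prop}\label{prop:add}
If a homogeneous, increasing, symmetric and repetition invariant mean $M$ is order quasiconcave, then
$\Hc(M)\le\sup_mM(h_m)$.
\end{prop}

\begin{proof}
If $(1-\varepsilon)u\le u'\le(1+\varepsilon)u$ with $0<\varepsilon<1$, then $|M(u')-M(u)|\le\varepsilon M(u)$. So $M$
is continuous. The set of nonincreasing $u\in\R_+^m$ with $M(u)\ge1$ is therefore closed in $\R_+^m$ and midpoint
convex, hence convex. For nonincreasing $u,u'$, the vector $(u+u')/(M(u)+M(u'))$ is a convex combination of $u/M(u)$
and $u'/M(u')$. Thus
\begin{equation}\label{super}
  M(u)+M(u')\le M(u+u').
\end{equation}

Let $x\in\R_+^N$. Since $M(x_1,\dots,x_n)\le M(x_1^*,\dots,x_n^*)$ for all $n\le N$, we may assume that $x$ is
nonincreasing. Put $m:=N!$ and, for $n\le N$, define $u^{(n)}\in\R_+^m$ by $u^{(n)}_j:=x_{\ceil{jn/m}}$. This vector is
nonincreasing, and $M(u^{(n)})=M(x_1,\dots,x_n)$ by repetition invariance. For $1\le j\le m$ we have
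\[
  \sum_{n=1}^Nu^{(n)}_j\le\int_0^Nx_{\ceil{jt/m}}\,dt
  =\frac mj\int_0^{jN/m}x_{\ceil t}\,dt\le\frac mj\|x\|.
\]
By \eqref{super}, it follows that
\[
  \sum_{n=1}^NM(x_1,\dots,x_n)\le M\big(u^{(1)}+\dots+u^{(N)}\big)\le M(h_m)\|x\|.\qedhere
\]
\end{proof}

In the second estimate, the segments are rescaled and concatenated.

\begin{prop}\label{prop:concat}
If a homogeneous, increasing and symmetric mean $M$ is lower internal, then $\Hc(M)\le\sup_mM(h_m)$.
\end{prop}

\begin{proof}
Let $x\in\R_+^N$, $y_n:=M(x_1,\dots,x_n)$ and $0<\delta\le y_1$. For each $k\in\N$ with $k\delta\le\max_ny_n$, let $n_k$
be the largest $n\le N$ such that $y_n\ge k\delta$, and put
\[
  z^{(k)}:=\frac1{k\delta}(x_1,\dots,x_{n_k}).
\]
Then $M(z^{(k)})\ge1$. Hence the concatenation $z$ of all these vectors satisfies $M(z)\ge1$. Its length is
\begin{equation}\label{length}
  m=\sum_kn_k\ge\sum_k\#\{n\le N\colon y_n\ge k\delta\}
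   =\sum_{n=1}^N\Big\lfloor\frac{y_n}\delta\Big\rfloor\ge\frac1\delta\sum_{n=1}^Ny_n-N.
\end{equation}

The entries of $z$ have the form $x_i/(k\delta)$, and each pair $(i,k)$ is used at most once. For given $i$ and $u>0$,
at most $x_i/(u\delta)$ values of $k$ satisfy $x_i/(k\delta)\ge u$. So at most $\|x\|/(u\delta)$ entries of $z$ are
greater than or equal to $u$. Taking $u=z_j^*$, we get $z_j^*\le\|x\|/(j\delta)$ for all $j\le m$. Consequently,
\[
  1\le M(z^*)\le\frac{\|x\|}{m\delta}\,M(h_m).
\]
In view of \eqref{length}, this yields $\sum_{n=1}^Ny_n\le\|x\|\sup_mM(h_m)+N\delta$. Let $\delta\to0$.
\end{proof}

We can now prove the announced extension of Theorem~\ref{thm:PP}.

\begin{thm}\label{thm:main}
Let $M$ be an increasing, symmetric and repetition invariant mean with $M\le M_\#$. If $M$ is order quasiconcave or
lower internal, then, for every $y>0$,
\begin{equation}\label{main}
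  \Hc(M)=\lim_{n\to\infty}\frac ny\,M\Big(\frac y1,\frac y2,\dots,\frac yn\Big).
\end{equation}
In particular, $M$ is a Hardy mean if and only if this limit is finite.
\end{thm}

\begin{proof}
One of Propositions~\ref{prop:add} and \ref{prop:concat} applies to $M_\#$. Using also Lemmas~\ref{lem:limit} and
\ref{lem:known}, we obtain
\[
  \Hc(M)\le\Hc(M_\#)\le\sup_mM_\#(h_m)
  =\lim_{n\to\infty}\frac ny\,M\Big(\frac y1,\dots,\frac yn\Big)\le\Hc(M).\qedhere
\]
\end{proof}

A Jensen concave mean is order quasiconcave and satisfies $M\le M_\#$, so Theorem~\ref{thm:PP} is a special case.

Quasideviation means are lower internal, but they need not be increasing or satisfy $M\le M_\#$. We shall see in
Section~\ref{sec:sharp} that \eqref{main} can then be false. To find a formula valid in the whole class, we need the
following converse of Lemma~\ref{lem:level}.

\begin{lem}\label{lem:converse}
Let $E$ be a quasideviation with $C:=\Hc(\D_E)<\infty$. Let $A\subset\R_+$ be finite, and let
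$w\colon A^2\to[0,\infty)$ satisfy
\begin{equation}\label{constr}
  \sum_{x,y\in A,\ y\ge s}w(x,y)E(x,s)\ge0\qquad(s\in A).
\end{equation}
Then $\sum_{x,y\in A}w(x,y)(Cx-y)\ge0$.
\end{lem}

\begin{proof}
Suppose first that $w$ has rational values. After multiplication by a constant, they are integers. Form a list
$(x_1,y_1),\dots,(x_N,y_N)$ in which each pair $(x,y)$ occurs $w(x,y)$ times. Order it so that $y_n$ is nonincreasing,
and $x_n$ is nonincreasing on each block of equal $y_n$. We claim that
\begin{equation}\label{realize}
  \D_E(x_1,\dots,x_n)\ge y_n\qquad(n\le N).
\end{equation}
Let $a<n\le b$ be the block on which $y_n=s$, and put $S_n:=\sum_{i\le n}E(x_i,s)$. By \eqref{constr}, $S_b\ge0$. Also
$S_a\ge0$. This is trivial for $a=0$. For $a>0$, condition \eqref{constr} at the point $y_a$ and \eqref{sign} give
$\D_E(x_1,\dots,x_a)\ge y_a>s$, whence $S_a>0$. Within the block, the positive increments of $S_n$ precede all the
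others, by (D1). Therefore $S_n\ge\min(S_a,S_b)\ge0$ on the block, and \eqref{realize} follows from \eqref{sign}. Now
Lemma~\ref{lem:known} gives $\sum y_n\le C\sum x_n$, as required.

In the general case, take $r>\max A$ and $\varepsilon>0$. Extend $w$ to $(A\cup\{r,2r\})^2$ by $w(2r,r):=\varepsilon$
and by zero at the other new pairs. Then \eqref{constr} is strict for $s\in A\cup\{r\}$, and its left hand side is zero
for $s=2r$. So it remains valid when the positive values of $w$ are replaced by sufficiently close rationals. Apply the
first case, pass to the limit in this approximation, and let $\varepsilon\to0$.
\end{proof}

By a \emph{Radon measure} we mean a nonnegative Borel measure on $\R_+$ which is finite on compact subsets of $\R_+$. As
$E(x,\cdot)$ is continuous, and positive on $(0,x)$, the integral below always exists in $(-\infty,\infty]$.

\begin{thm}\label{thm:dual}
Let $E$ be a quasideviation on $\R_+$. Then $\D_E$ is a Hardy mean if and only if there are a Radon measure $\mu$ and a
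finite constant $C$ such that
\begin{equation}\label{cert}
  y+\int_{(0,y)}E(x,s)\,d\mu(s)\le Cx\qquad(x,y>0).
\end{equation}
Moreover,
\begin{equation}\label{dual}
  \Hc(\D_E)=\min_\mu\ \sup_{x,y>0}\ \frac1x\Big(y+\int_{(0,y)}E(x,s)\,d\mu(s)\Big),
\end{equation}
where the minimum is taken over all Radon measures and is attained.
\end{thm}

\begin{proof}
Assume \eqref{cert}. Then all integrals in it converge absolutely. For $x\in\R_+^N$ and $y_n:=\D_E(x_1,\dots,x_n)$,
Lemma~\ref{lem:level} gives
\[
  \sum_{n=1}^N\int_{(0,y_n)}E(x_n,s)\,d\mu(s)=\int_{\R_+}\sum_{n\le N,\ y_n>s}E(x_n,s)\,d\mu(s)\ge0.
\]
Adding the inequalities \eqref{cert} for the pairs $(x_n,y_n)$, we get $\sum y_n\le C\sum x_n$. Thus $\Hc(\D_E)\le C$.

It remains to construct $\mu$ satisfying \eqref{cert} with $C:=\Hc(\D_E)$, provided this number is finite. By the Farkas
lemma, a finite system $B\lambda\le c$ has a solution $\lambda\ge0$ if $w^Tc\ge0$ for every $w\ge0$ with $w^TB\ge0$. For
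a nonempty finite set $A\subset\R_+$, apply this to the system
\[
  \sum_{s\in A,\ s\le y}E(x,s)\lambda_s\le Cx-y\qquad(x,y\in A).
\]
The required condition is precisely Lemma~\ref{lem:converse}. So there is a nonnegative measure $\mu_A$, carried by $A$,
such that
\begin{equation}\label{finite}
  y+\int_{(0,y]}E(x,s)\,d\mu_A(s)\le Cx\qquad(x,y\in A).
\end{equation}
If $0<a<b$ and $A$ contains $b$ and $2b$, then the choice $x=2b$, $y=b$ shows that
\begin{equation}\label{local}
  \mu_A([a,b])\le\frac{2Cb}{\min_{s\in[a,b]}E(2b,s)}.
\end{equation}

Take an ultrafilter $\mathscr U$ on the family of nonempty finite subsets of $\R_+$ which contains $\{A\colon x\in A\}$
for every $x>0$. By \eqref{local}, the formula $\varphi\mapsto\lim_{\mathscr U}\int\varphi\,d\mu_A$ defines a positive
linear functional on the continuous functions with compact support in $\R_+$. By the Riesz theorem, it is represented by
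a Radon measure $\mu$.

Let $x>0$, and let $a$ and $y$ be points of $\mu$-measure zero with $0<a<\min(x,y)$. Since $E(x,\cdot)>0$ on $(0,a)$,
inequality \eqref{finite} implies
\[
  y+\int_{[a,y]}E(x,s)\,d\mu_A(s)\le Cx\qquad\text{whenever } x,y\in A.
\]
The positive and negative parts of $\mathbf 1_{[a,y]}E(x,\cdot)$ are bounded, compactly supported, and continuous except
possibly at $a$ and $y$. Each of them therefore lies between two continuous compactly supported functions whose
$\mu$-integrals are arbitrarily close. So we may pass to the limit along $\mathscr U$ and replace $\mu_A$ by $\mu$.

The measure $\mu$ has only countably many atoms. Letting $a\downarrow0$ through other points, we obtain \eqref{cert} by
monotone convergence for all $y$ which are not atoms. Approximation of $y$ from below gives it for all $y$.
\end{proof}

If $\varphi$ is continuous and strictly increasing, then $E(x,y)=\varphi(x)-\varphi(y)$ generates the quasi-arithmetic
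mean of $\varphi$. Thus \eqref{dual} gives, in particular, the best constant for every mean in Mulholland's theorem.

For homogeneous means, the minimization over measures reduces to one over a single parameter. For $f\in\F$, put
\[
  F(v):=\int_0^vf\Big(\frac1t\Big)\,dt\in(-\infty,\infty]\qquad(v>0).
\]
Either $F\equiv\infty$, or $F$ is finite, positive and increasing on $(0,1]$, and decreasing on $[1,\infty)$.

\begin{thm}\label{thm:hom}
For every $f\in\F$,
\begin{equation}\label{hom}
  \Hc(\E_f)=\inf_{\lambda>0}\ \sup_{v>0}\ \big(v+\lambda F(v)\big).
\end{equation}
\end{thm}

\begin{proof}
If $\mu$ is $\lambda$ times the Lebesgue measure, then the left hand side of \eqref{cert} is $x(v+\lambda F(v))$ with
$v=y/x$. This proves the inequality $\le$ in \eqref{hom}.

For the converse, let $C:=\Hc(\E_f)$ be finite and let $\mu$ satisfy \eqref{cert}. We average this inequality over
dilations. Put $d\nu(s):=s^{-1}d\mu(s)$. Taking $x=4a$ and $y=3a$ in \eqref{cert}, we find that
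$\nu([a,2a])\le K:=4C/\min_{[2,4]}f$ for all $a>0$. Hence
\begin{equation}\label{nu}
  \nu([a,b])\le K\big(1+\log_2(b/a)\big)\qquad(0<a<b).
\end{equation}
So there is a sequence $R_k\to\infty$ such that $\nu([1,R_k])/\ln R_k$ converges to some $\lambda\in[0,\infty)$.

Fix $v>0$ and $0<\varepsilon<\min(1,v)$. Since $f(x/s)>0$ for $s<\varepsilon x$, inequality \eqref{cert} implies
\[
  vx+\int_{[\varepsilon x,vx)}f\Big(\frac xs\Big)\,d\mu(s)\le Cx\qquad(x>0).
\]
Multiply by $x^{-2}$ and integrate over $[1,R]$. Fubini's theorem and the substitution $t=s/x$ give
\[
  v\ln R+\int_{\R_+}g_R\,d\nu\le C\ln R,\qquad
  g_R(s):=\int_{[\varepsilon,v]\cap[s/R,s]}f\Big(\frac1t\Big)\,dt.
\]
Write $J:=\int_\varepsilon^vf(1/t)\,dt$ and $V:=\max(1,v)$. The function $g_R-J\mathbf 1_{[1,R]}$ is bounded uniformly
in $R$, and it vanishes outside $[\varepsilon,V]\cup[\varepsilon R,VR]$. By \eqref{nu}, its $\nu$-integral is bounded
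uniformly in $R$. Dividing by $\ln R$ and letting $R=R_k\to\infty$, we arrive at $v+\lambda J\le C$.

The number $\lambda$ does not depend on $v$ or $\varepsilon$, and the choice $v>C$ shows that $\lambda>0$. Finally,
letting $\varepsilon\to0$, we get $v+\lambda F(v)\le C$ for all $v>0$.
\end{proof}

For power means, the integrated form $\sum x_nF(y_n/x_n)\ge0$ of Lemma~\ref{lem:level}, on which the upper estimate
rests, is the key inequality of Elliott's proof of Hardy's theorem \cite{Ell26}.

The next corollary shows that the exact constant is governed by the concave envelope of $F$, whereas the estimates in
\cite{PalPas23,PalPas24} come from the concave envelope of $f$. Its second part contains Theorem~\ref{thm:PPf}.

\begin{cor}\label{cor:hom}
Let $f\in\F$.
\begin{enumerate}[\rm(i)]
\item The mean $\E_f$ is a Hardy mean if and only if
\[
  F(1)<\infty\qquad\text{and}\qquad\limsup_{v\to\infty}\frac{F(v)}v<0.
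\]
In this case $\Hc(\E_f)$ is the unique zero of the least concave majorant $\widehat F$ of $F$ on $\R_+$.
\item If $f$ is increasing on $(0,1]$, then $\E_f$ is a Hardy mean if and only if $F(1)<\infty$. In this case
$\Hc(\E_f)$ is the unique zero of $F$ in $\R_+$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) By \eqref{hom}, $\Hc(\E_f)$ is the infimum of those $C$ for which $F$ has an affine majorant of the form
$v\mapsto(C-v)/\lambda$ with $\lambda>0$. Since $F\le F(1)$, such a majorant exists exactly under the two stated
conditions. Then $\widehat F$ is positive on $(0,1]$ and tends to $-\infty$, so it has exactly one zero $c$, and $c>1$.
Every affine majorant of $F$ is nonnegative at $c$, whence $C\ge c$. On the other hand, a supporting line of
$\widehat F$ at $c$ has negative slope, so it is a majorant of the above form with $C=c$.

(ii) Let $F(1)<\infty$. The derivative $F'(v)=f(1/v)$ is negative and nonincreasing on $(1,\infty)$. Hence the second
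condition in (i) holds, and $F$ is concave on $[1,\infty)$. A tangent line at a point of $[1,\infty)$ lies above $F$ on
that half-line, and above $F(1)=\max F$ on $(0,1]$. Thus $\widehat F=F$ on $[1,\infty)$, and (i) applies.
\end{proof}

\section{Applications}

We first complete the list of Hardy constants of Gini means. Then we apply each alternative of Theorem~\ref{thm:main} to
means built from order statistics, and finally we examine the assumptions of that theorem.

\subsection{Gini means}
The case $\max(p,q)\ge0$ of the following result is due to P\'ales and Pasteczka \cite{PalPas16}. The new case is
$p,q<0$.

\begin{cor}\label{cor:gini}
If $\min(p,q)\le0$ and $\max(p,q)<1$, then
\[
  \Hc(\G_{p,q})=\begin{cases}
    \Big(\dfrac{1-q}{1-p}\Big)^{\frac1{p-q}} & \text{if } p\ne q,\\[3mm]
    e^{\frac1{1-p}} & \text{if } p=q.
  \end{cases}
\]
For all other $(p,q)$, the Hardy constant is infinite.
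\end{cor}

\begin{proof}
We may assume that $q\le p$. We have $\G_{p,q}=\E_f$, where $f(t)=t^qg(t)$ and
\[
  g(t):=\frac{t^{p-q}-1}{p-q}\quad(p>q),\qquad g(t):=\ln t\quad(p=q).
\]
As $g$ is strictly increasing and $g(1)=0$, we have $f\in\F$. If $p\ge1$, then $F(1)=\infty$. If $0<q\le p<1$, then
$f(1/t)\to0$ as $t\to\infty$, so $F(v)/v\to0$. In both cases Corollary~\ref{cor:hom}(i) shows that $\G_{p,q}$ is not a
Hardy mean, in agreement with \cite{PalPer04,Pas15}.

Let $q\le0$ and $p<1$. On $(0,1]$, the function $-f$ is the product of the nonnegative nonincreasing functions $t^q$ and
$-g(t)$. So $f$ is increasing there. Furthermore,
\[
  F(v)=\begin{cases}
    \dfrac1{p-q}\Big(\dfrac{v^{1-p}}{1-p}-\dfrac{v^{1-q}}{1-q}\Big) & \text{if } p>q,\\[4mm]
    \dfrac{v^{1-p}}{1-p}\Big(\dfrac1{1-p}-\ln v\Big) & \text{if } p=q.
  \end{cases}
\]
The zero of this function is the asserted number, and Corollary~\ref{cor:hom}(ii) completes the proof.
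\end{proof}

For example, taking $(p,q)=(-1,-2)$ and $x_n=1/a_n$, we get
\[
  \sum_{n=1}^\infty\frac{a_1+\dots+a_n}{a_1^2+\dots+a_n^2}\le\frac32\sum_{n=1}^\infty\frac1{a_n}
\]
for all positive sequences $(a_n)$, and the constant $3/2$ is best possible.

\subsection{Means built from order statistics}
For a Borel probability measure $\sigma$ on $(0,1]$, define
\[
  L_\sigma(x):=\int x^*_{\ceil{ns}}\,d\sigma(s)\qquad(x\in\R_+^n).
\]
This mean is homogeneous, increasing, symmetric and repetition invariant. It need not be Jensen concave, as the median
shows. It is, however, additive on nonincreasing vectors, and hence order quasiconcave. Since $n/\ceil{ns}$ tends to
$1/s$ and does not exceed it, Theorem~\ref{thm:main} and Fatou's lemma give
\[
  \Hc(L_\sigma)=\int\frac{d\sigma(s)}s.
\]
Thus the $\alpha$-trimmed arithmetic mean, for which $\sigma$ is uniform on $[\alpha,1-\alpha]$, has Hardy constant
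$\frac1{1-2\alpha}\ln\frac{1-\alpha}\alpha$ for $0<\alpha<\frac12$.

The second alternative of Theorem~\ref{thm:main} applies to the following mixed means.

\begin{prop}
Let $f\colon\R_+\to\R$ be continuous and strictly increasing, with $f(1)=0$ and $F(1)<\infty$. For $x\in\R_+^n$, let
$M(x)$ be the $\E_f$ mean of the $n^2$ numbers $\max(x_i,x_j)$. Then $\Hc(M)$ is the unique positive zero of
\[
  \Phi(c):=\int_0^1(1-t)f\Big(\frac1{ct}\Big)\,dt.
\]
\end{prop}

\begin{proof}
The mean $M$ is homogeneous, increasing, symmetric and repetition invariant. Fix $c>0$, put $g(u):=f(u/c)$, and let
$P_x(u)$ be the proportion of the entries of $x$ not exceeding $u$. For any $b\ge\max x$,
\[
  Q(x):=\frac1{n^2}\sum_{i,j=1}^ng\big(\max(x_i,x_j)\big)=g(b)-\int_0^bP_x(u)^2\,dg(u).
\]
Since $P_{(x,x')}$ is a convex combination of $P_x$ and $P_{x'}$, we have $Q(x,x')\ge\min(Q(x),Q(x'))$. By \eqref{sign},
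$Q(x)$ has the sign of $M(x)-c$. As $c$ is arbitrary, $M$ is lower internal. Next,
\[
  Q(h_n)=\int_0^1\frac{2(n-\ceil{nt})+1}n\,f\Big(\frac n{c\ceil{nt}}\Big)\,dt\longrightarrow2\Phi(c)
\]
by dominated convergence, because the second factor lies between $f(1/c)$ and $f(1/(ct))$. The function $\Phi$ is
continuous and strictly decreasing, positive at $1$, and negative for large $c$. Hence $M(h_n)$ converges to its zero,
and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{The assumptions of Theorem~\ref{thm:main}}\label{sec:sharp}
None of the following three assumptions can be omitted while the others are kept.

\emph{Order quasiconcavity or lower internality.} The mean $M(x):=\max_{k\le n}\frac knx_k^*$, $x\in\R_+^n$, is
homogeneous, increasing, symmetric and repetition invariant. We have $M(h_n)=1$, so the limit in \eqref{main} equals $1$.
But $M(x_1,\dots,x_n)\ge x_1/n$, so $M$ is not a Hardy mean.

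\emph{Increasingness.} For $0<p,q<1$, the mean $\G_{p,q}$ is homogeneous, symmetric, repetition invariant and lower
internal. The limit in \eqref{main} is finite \cite[Lemma 4.1]{PalPas16}, yet $\G_{p,q}$ is not a Hardy mean.

\emph{The inequality $M\le M_\#$.} Let $M$ be the quasi-arithmetic mean generated by $\varphi(x):=1-1/x$ for $x\le1$ and
$\varphi(x):=\ln x$ for $x\ge1$. It is increasing, symmetric, repetition invariant and lower internal. It is also order
quasiconcave, because $\varphi$ is concave and increasing. For fixed $y$,
\[
  \frac1n\sum_{k=1}^n\varphi\Big(\frac yk\Big)=1-\frac{n+1}{2y}+O\Big(\frac1n\Big),
\]
so the limit in \eqref{main} equals $2$. On the other hand, $M$ agrees with the geometric mean on vectors with entries in
$[1,\infty)$. Every finite vector has a positive multiple of this kind, so Lemma~\ref{lem:known} and the sharpness of
Carleman's inequality give $\Hc(M)\ge e$.

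The last two examples are quasideviation means. They show that \eqref{PP} fails in that class, while \eqref{dual} holds
throughout it.

\end{document}
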